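\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Cs}{\mathscr C}
\newcommand{\ux}{\underline x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
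\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title{The large deviation principle for super-Coulomb\\ Riesz diffusive flows in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a complete sample-path large deviation principle (LDP) for Brownian particles on $\T^d$ with mean-field Riesz repulsion, for every $d\ge2$ and every exponent $s\in(d-2,d)$. The upper and lower bounds hold on all closed and open sets with the same explicit good rate function. The initial configurations are deterministic, and their energies need to be bounded but not to converge. The proof combines an $N$-particle inequality obtained by optimal transport, a regularity theorem for measures of finite dissipation, and a mollification estimate obtained from an ultrafast diffusion.
\end{abstract}

\section{Introduction}

Let $d\geq2$ and $\sigma,T>0$. Consider the particle system
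\begin{equation}\label{sde}
\mathrm dx_i^t=-\frac1N\sum_{j\ne i}\nabla g(x_i^t-x_j^t)\dd t+\sqrt{2\sigma}\dd w_i^t,\qquad i\in\{1,\dots,N\},
\end{equation}
on $\T^d$, driven by independent Brownian motions. The periodic Riesz potential $g$ behaves like $|x|^{-s}$ at the origin, and throughout
\[d-2<s<d.\]
These are all the Riesz potentials that are more singular than Coulomb and still have a mean-field scaling. For $s\ge d-1$ the force is not even locally integrable. We show that the empirical trajectories $\mu_N^t=\frac1N\sum_i\delta_{x_i^t}$ satisfy an LDP at speed $N$ in $\Cs^T:=C([0,T],\Pc(\T^d))$. The rate function is the Dawson--G\"artner action, restricted to trajectories of finite free energy dissipation.

\subsection{Background}

For regular interactions the LDP is due to Dawson and G\"artner \cite{DG}. It was extended to singularities weaker than logarithmic in \cite{HHMT}. Logarithmic interactions were treated in \cite{CDG,GZ,Fon} on the line and in \cite{CG} for planar vortices. See also \cite{Ji} for the planar Dean--Kawasaki equation.

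Our starting point is the work of Hess-Childs \cite{HC} on \eqref{sde} in the sub-Coulomb range $0\le s<d-2$. For well-prepared data, it gives a full LDP when $s=0$. When $s>0$ it gives an upper bound, and a lower bound over trajectories with additional Sobolev regularity. We know of no dynamical large deviation bound in the literature for $d-2<s<d$, $d\ge2$.

The mean-field limit is known in this range. It follows from the modulated energy without noise \cite{Due,Ser}, and from the modulated free energy with noise and suitable random initial data \cite{BJW,CRS}. Both methods compare the particles with a regular solution. An LDP also has to account for rough trajectories.

\subsection{Setup}

We identify $x-y\in\T^d$ with its shortest representative in $\R^d$. Put $\alpha=\frac{d-s}2\in(0,1)$. The potential $g$ is the zero-mean solution of $Lg=\delta_0-1$, where $L$ is the multiple of $(-\Delta)^\alpha$ for which $g-|x|^{-s}$ is smooth on $[-\frac12,\frac12]^d$. With $\mathsf m(z)=c|z|^{-d-2\alpha}$,
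\[
Lh(x)=\mathrm{p.v.}\!\int_{\R^d}(h(x)-h(x+z))\mathsf m(z)\dd z,\qquad
\Gamma(h)(x):=\frac12\int_{\R^d}|h(x+z)-h(x)|^2\mathsf m(z)\dd z .
\]
Thus $L|h|^2=2h\cdot Lh-2\Gamma(h)$ and $\int\Gamma(h)=c\|h\|_{\dot H^\alpha}^2$. The field of a measure $\mu$ is $E_\mu=\nabla g*\mu$, and it satisfies $LE_\mu=\nabla\mu$. We use the energies
\[
\Ec(\mu)=\iint g(x-y)\dd\mu\dd\mu,\qquad \Ec_q(\mu)=\iint\frac{\mathrm d\mu\dd\mu}{|x-y|^{q}},\qquad H_q(\ux)=\frac1{N^2}\sum_{i\ne j}|x_i-x_j|^{-q},
\]
and the free energy $\Fc(\mu)=\frac12\Ec(\mu)+\sigma\int\mu\log\mu\ge0$. The \emph{dissipation} of $\mu\in\Pc(\T^d)$ is
\begin{equation}\label{defD}
\Dc(\mu)=\sigma^2\int\frac{|\nabla\mu|^2}\mu+2\sigma\int\Gamma(E_\mu)+\Rc(\mu),\qquad \Rc(\mu):=\int|E_\mu|^2\dd\mu,
\end{equation}
if $\mu\in W^{1,1}\cap H^{1-\alpha}$, and $+\infty$ otherwise. Note that $\mu\in H^{1-\alpha}$ if and only if $E_\mu\in H^\alpha$.

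Let $K_\psi(x,y)=(\psi(x)-\psi(y))\cdot\nabla g(x-y)$, with $K_\psi(x,x)=0$. If $\mu$ is empirical or $\Ec_s(\mu)<\infty$, we define the distribution $J_\mu$ by
\[
\langle J_\mu,\psi\rangle=\frac12\iint K_\psi\dd\mu\dd\mu-\sigma\int\dv\psi\dd\mu .
\]
For smooth $\mu$ it equals $\sigma\nabla\mu+\mu E_\mu$. For $\phi\in C^\infty([0,T]\times\T^d)$, set
\[
S(\mu,\phi)=\langle\mu^T,\phi^T\rangle-\langle\mu^0,\phi^0\rangle-\int_0^T\langle\mu^t,\partial_t\phi^t+\sigma|\nabla\phi^t|^2\rangle\dd t+\int_0^T\langle J_{\mu^t},\nabla\phi^t\rangle\dd t .
\]
If $\sup_\phi S(\mu,\phi)<\infty$, the Riesz representation theorem (see \cite[Lemma 4.8]{DG}) shows that
\begin{equation}\label{pde}
\partial_t\mu=\dv(J_\mu-b\mu)
\end{equation}
for some $b\in L^2(\mathrm d\mu^t\dd t)$. The supremum is then the minimum of $\frac1{4\sigma}\int_0^T\!\int|b^t|^2\dd\mu^t\dd t$ over such drifts.

\subsection{Main results}

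\begin{assumption}\label{ass}
The initial points are deterministic and distinct, $\mu_N^0$ converges weakly to some $\gamma\in\Pc(\T^d)\cap L^\infty(\T^d)$, and $\sup_NH_s(\ux^0)<\infty$.
\end{assumption}

Define
\[
I_\gamma(\mu)=\begin{cases}\sup_\phi S(\mu,\phi)&\text{if }\mu^0=\gamma\text{ and }\int_0^T\Dc(\mu^t)\dd t<\infty,\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
Let $d\ge2$, $d-2<s<d$ and $\sigma>0$. Under Assumption \ref{ass}:
\begin{enumerate}
\item The sublevel sets of $I_\gamma$ are compact in $\Cs^T$.
\item For every closed $F\subset\Cs^T$, $\ \limsup_{N\to\infty}\frac1N\log\P(\mu_N\in F)\le-\inf_FI_\gamma$.
\item For every open $O\subset\Cs^T$, $\ \liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\ge-\inf_OI_\gamma$.
\end{enumerate}
Moreover, if $I_\gamma(\mu)<\infty$ and $|\dot\mu^t|$ is the speed of $\mu$ in the Wasserstein distance $W_2$, then
\begin{equation}\label{EDP}
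I_\gamma(\mu)=\frac{\Fc(\mu^T)-\Fc(\gamma)}{2\sigma}+\frac1{4\sigma}\int_0^T\big(|\dot\mu^t|^2+\Dc(\mu^t)\big)\dd t .
\end{equation}
\end{theorem}

\begin{remark}
In contrast to \cite{HC}, the initial modulated energy need not vanish. A bounded excess of energy at small scales has no effect on the rate function. Suppose that \eqref{pde} with $b=0$ has a smooth solution starting from $\gamma$ (see \cite{CRS} for well-posedness). By Lemma \ref{unique} it is the only zero of $I_\gamma$. The mean-field limit therefore holds for such ill-prepared data, with exponentially small error probabilities.
\end{remark}

The theorem does not cover $s\le d-2$ or vanishing noise.

\subsection{Overview}

As in \cite{HC}, we follow the scheme of Kipnis and Olla \cite{KO}: exponential martingales give the upper bound, and tilting followed by approximation gives the lower bound. There are three obstacles.

\subsubsection{A priori bounds}
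The estimates of \cite{HC} come from It\^o's formula for the energy. For $s>d-2$ the It\^o correction $\Delta g\simeq|x|^{-s-2}$ has the wrong sign and is not integrable. We use instead the Fisher information relative to the Gibbs measure, as in \cite{GPV}, and show that it controls $H_q$ for some $q>s$. A Hardy inequality would only reach $q=2$. We test the forces against monotone maps, in the spirit of the transport proofs of the Sobolev inequality \cite{CNV} and of Serre's compensated integrability \cite{Serre}. This controls everything except microscopically flat clusters. Those are unstable (compare \cite{BCLR}), so the noise makes them costly.

\subsubsection{Regularity}
Passing to the limit in the Fisher information by duality, as is done for the squared force in \cite{LL}, yields only $J_\mu=\xi\mu$ with $\xi\in L^2(\mu)$. Diffusion and interaction could a priori cancel in $J_\mu$. We show that each term of \eqref{defD} is finite. The tools are analogues of the monotonicity formula and of slicing in geometric measure theory \cite{Sim}.

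\subsubsection{Approximation}
The restriction in the lower bound of \cite{HC} comes from the need to show that $\Rc$ converges under mollification. The field $E_\mu$ is a signed singular integral, and $\Rc(\mu)$ gives no direct control of it where $\mu$ is small. We prove convergence and domination by running the flow $\partial_\tau\nu=L(1/\nu)$, along which $\Rc$ decreases at an explicit rate. The sign behind this is the one used in the variational argument of Eiderman, Nazarov and Volberg \cite{ENV}, and in \cite{JNRT}, for Riesz transforms of codimension less than one.

\subsubsection{Layout of paper}
Section \ref{s2} contains the a priori bounds, and Section \ref{s3} the regularity and approximation results. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the upper bound, the mean-field limit of the tilted systems, and the lower bound.

\subsection{Notation}

Constants may depend on $d,s,\sigma,T$ and the bounds in Assumption \ref{ass}. We write $P_t=e^{t\Delta}$ and $h_r=P_{r^2}h=\eta_r*h$, where $\eta_r$ is a Gaussian on $\R^d$. The projection of $\R^d$ onto the closed ball of radius $M$ is $\Pi_M$. We put $k=\lfloor s\rfloor+1$, $p=s+\kappa$ and $q=s+\kappa/2$, with $\kappa\in(0,1)$ so small that
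\begin{equation}\label{kappa}
k-1<p\le\frac{k(s+1)}{k+1}<d,\qquad \frac{1-\kappa}s>\frac1d,\qquad \frac\kappa s<\beta_1:=\frac{d/p-1}{2d+1}.
\end{equation}

Two elementary facts are used repeatedly. First,
\begin{equation}\label{cont}
\mu_n\rightharpoonup\mu\ \text{ and }\ \sup_n\Ec_q(\mu_n)<\infty\quad\Longrightarrow\quad \Ec_q(\mu)<\infty\ \text{ and }\ J_{\mu_n}\to J_\mu .
\end{equation}
Indeed, $K_\psi$ is continuous off the diagonal, and pairs at distance less than $\delta$ contribute at most $C_\psi\delta^{q-s}\Ec_q$. The same holds for empirical measures with $H_q$ in place of $\Ec_q$, and after integration in time. It applies to mollifications, because $\Ec_q(\mu)\simeq\|\mu\|^2_{H^{(q-d)/2}}$. Second, we have the commutator estimate of \cite{Ser}: for zero-mean $\rho\in H^{1-\alpha}$,
\begin{equation}\label{comm}
\Big|\int\rho\,\psi\cdot E_\rho\Big|\le C\|\nabla\psi\|_\infty\Ec(\rho).
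\end{equation}
To see this for smooth $\rho$, put $h=g*\rho$, write the integral as $\frac14\iint\mathsf m(x-y)(\psi(x)\cdot\nabla_x+\psi(y)\cdot\nabla_y)(h(x)-h(y))^2$, and integrate by parts.

We use standard facts on optimal transport from \cite{Vil,AGS}, and from \cite{CE} for the torus.

\section{Existence and energy bounds}\label{s2}

Let $U_N=\frac1{2N}\sum_{i\ne j}g(x_i-x_j)$, let $\pi_N=Z_N^{-1}e^{-U_N/\sigma}$, and let $\Omega_N$ be the set of configurations of distinct points. Up to the first collision, \eqref{sde} has a unique strong solution. It is the $\pi_N$-symmetric diffusion whose Dirichlet form is the closure of $\sigma\int|\nabla h|^2\dd\pi_N$ on $C_c^\infty(\Omega_N)$. Since $\pi_N$ vanishes to infinite order at collisions, the constant $1$ lies in the form domain with zero energy. Hence there are no collisions from almost every starting point, and by interior parabolic regularity from every starting point.

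For a probability density $f=h^2\pi_N$, put $\Dc_N(f)=\frac{4\sigma^2}N\int|\nabla h|^2\dd\pi_N$, which is $+\infty$ if $|h|$ is outside the form domain. If $h\in C_c^\infty(\Omega_N)$ and $\xi_i=2\sigma\nabla_ih/h$, then
\begin{equation}\label{xi}
f\xi_i=\sigma\nabla_if+f\nabla_iU_N,\qquad \Dc_N(f)=\frac1N\sum_i\E_f|\xi_i|^2 .
\end{equation}

\begin{proposition}\label{static}
There are $\vartheta\in(0,\frac12)$ and $\beta,C>0$ such that, for large $N$ and every symmetric probability density $f$ with $\Dc_N(f)<\infty$,
\begin{equation}\label{LSI}
\E_fH_q+\tfrac1N\Ent(f|\pi_N)\le C\big(1+\Dc_N(f)^\vartheta+N^{-\beta}\Dc_N(f)\big).
\end{equation}
Moreover, for every smooth vector field $\psi$,
\begin{equation}\label{dual}
\E_f\langle J_{\mu_N},\psi\rangle\le\Dc_N(f)^{1/2}\big(\E_f\langle\mu_N,|\psi|^2\rangle\big)^{1/2}.
\end{equation}
\end{proposition}

\subsection{Monotone couplings}

View a $W_2$-optimal plan from $\mu$ to another probability measure as the law $\varpi$ of a pair $(x,u)$, where $u\in[-\frac12,\frac12]^d$ is the displacement. For two pairs in its support put
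\[
B_{12}=(x_1-x_2+u_1-u_2)\cdot(x_1-x_2),\qquad \Bc=\iint_{x_1\ne x_2}\frac{B_{12}}{|x_1-x_2|^{s+2}}\dd\varpi\dd\varpi .
\]
After lifting to $\R^d$, the targets $y=x+u$ satisfy $y\in\partial\varphi(x)$ for a convex function $\varphi$. So $D_{12}:=\varphi(x_2)-\varphi(x_1)-y_1\cdot(x_2-x_1)\ge0$, and $B_{12}=D_{12}+D_{21}\ge0$. For four lifted pairs,
\begin{equation}\label{four}
|(y_1-y_2)\cdot(x_3-x_4)|=|D_{23}-D_{13}-D_{24}+D_{14}|\le B_{13}+B_{14}+B_{23}+B_{24}.
\end{equation}
For $\ux\in\Omega_N$ let $a_i=\min_{j\neq i}|x_i-x_j|$, $n_i=N^{-1}a_i^{-p}$ and $\Nc=\frac1N\sum_in_i$.

\begin{lemma}\label{mono}
Let $\mu$ be the empirical measure of some $\ux\in\Omega_N$, or a bounded probability density, in which case set $\Nc=0$. If the target has density at most $M$, then
\[
\iint_{x\ne y}|x-y|^{-q}\dd\mu\dd\mu\le C_M\big(1+\Bc^{k/(k+1)}+\Nc\big).
\]
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and let $\lambda\ge8^p$. In the empirical case put $\rho=(N\lambda)^{-1/p}$ and remove the particles with $a_i\le2\rho$. In the other case choose $\rho$ so that $\mu(B(x,r))\le\lambda r^p$ for all $x$ and all $r\le\rho$. In both cases every ball of radius $\rho$ now has mass at most $\lambda\rho^p$. Successively for $r=\rho\delta^{-1},\rho\delta^{-2},\dots$, remove balls of radius $r$ whose remaining mass exceeds $\lambda r^p$, one at a time, until none is left. Only radii $r\le\frac18$ can occur. Let $A_\lambda$ be the set of all removed points.

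Consider one removed cluster, with radius $r$ and mass $m>\lambda r^p$. It gives mass at most $\lambda(\delta r)^p$ to every ball of radius $\delta r$. Hence it gives mass at most $C\delta^{p+1-k}m\le m/2$ to the $\frac{\delta r}2$-neighborhood of any affine $(k-1)$-plane. This fixes $\delta$.

Let $(x_j,y_j)$, $j\le4$, be independent samples of the plan conditioned on this cluster. By John's theorem, the seminorm $w\mapsto\E|w\cdot(x_3-x_4)|$ is comparable to $(\sum_j\ell_j^2(w\cdot e_j)^2)^{1/2}$, for an orthonormal basis $(e_j)$ and some $\ell_1\ge\dots\ge\ell_d\geq0$. The bound on planes gives $\sum_{j\ge k}\ell_j\ge cr$, so $\ell_k\ge cr$. The point $y_1$ lies in a bounded set and has density at most $M/m$. Its projection on the span of $e_1,\dots,e_k$ therefore has density at most $C_M/m$. Thus \eqref{four} gives $\E B_{13}\ge c_Mrm^{1/k}$. By \eqref{kappa}, the pairs inside this cluster contribute to $\Bc$ at least
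\[c_Mm^{2+1/k}r^{-s-1}\ge c_Mm\lambda^{1+1/k}.\]
The clusters are disjoint, so
\[
\mu(A_\lambda)\le C_M\lambda^{-1-1/k}\Bc+\tfrac1N\#\{i:n_i\ge2^{-p}\lambda\},
\]
where the last term is absent for a density.

Outside $A_\lambda$, balls of radius $r\ge\rho$ have mass at most $C\lambda r^p$. Since $q<p$, this and the choice of $\rho$ give
\[\int_{y\notin A_\lambda,\,y\ne x}|x-y|^{-q}\dd\mu(y)\le C\lambda\quad\text{for $\mu$-a.e. }x.\]
Let $\lambda_0=8^p+\Bc^{k/(k+1)}$ and $\lambda_j=2^j\lambda_0$. Let $\Lambda(x)$ be the least $\lambda_j$ with $x\notin A_{\lambda_j}$. By symmetry it is enough to integrate over $\Lambda(y)\le\Lambda(x)$. The energy is therefore at most
\[
C\int\Lambda\dd\mu\le C\lambda_0+C\sum_j\lambda_j\mu(A_{\lambda_j})\le C_M(\lambda_0+\lambda_0^{-1/k}\Bc+\Nc).\qedhere
\]
\end{proof}

\subsection{The $N$-particle inequality}

\begin{proof}[Proof of Proposition \ref{static}]
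By approximation and lower semicontinuity, it suffices to prove \eqref{LSI} for symmetric $h\in C_c^\infty(\Omega_N)$. For such $h$, \eqref{dual} follows by testing \eqref{xi} with $\psi(x_i)$. It then extends to general $f$, because \eqref{LSI} makes $H_s$ uniformly integrable along the approximation.

Write $\Dc_N=\Dc_N(f)$, $z_{ij}=x_i-x_j$ and $Y=1+\E_fH_q+\Dc_N^{1/2}$. Let $r_*=\eps N^{-1/s}$, where $\eps\in(0,\frac12)$ is chosen in Step 3.

\emph{Step 1: two test fields.} Let $\mathsf T=\mathrm{id}+\Psi$ be the gradient of a convex function on $\R^{dN}$, with $\Psi$ periodic and $|\Psi_i|\le\sqrt d$. The distributional divergence of $\mathsf T$ dominates the trace of its almost everywhere differential $D\mathsf T$. Test \eqref{xi} with $\Psi_i$, symmetrize, and use $\nabla g(z)=-sz|z|^{-s-2}+O(1)$. This gives
\begin{equation}\label{virial}
\E_f\Big[\frac s{2N^2}\sum_{i\ne j}\frac{(z_{ij}+\Psi_i-\Psi_j)\cdot z_{ij}}{|z_{ij}|^{s+2}}+\frac\sigma N\tr D\mathsf T\Big]\le CY .
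\end{equation}

First let $\Psi_i$ be the mean displacement of $x_i$ in an optimal plan from $\mu_N$ to Lebesgue measure. The function $\Phi(\ux)=\frac N2W_2^2(\mu_N,1)$ satisfies $\Phi(\ux+v)\le\Phi(\ux)-\Psi\cdot v+\frac12|v|^2$. So $\frac12|\ux|^2-\Phi$ is convex, with gradient $\mathrm{id}+\Psi$. For this plan, \eqref{virial} gives $\E_f\Bc\le CY$.

Next let $\mathsf T$ be the Brenier map from $f$ to Lebesgue measure on $\T^{dN}$. By uniqueness it commutes with permutations. Monotonicity between $\ux$ and the configuration with $x_i,x_j$ exchanged shows that each numerator in \eqref{virial} is nonnegative. Hence $\frac1N\E_f\tr D\mathsf T\le CY$. Since $\det D\mathsf T=f$, the arithmetic-geometric mean inequality and Jensen's inequality give
\begin{equation}\label{ent}
\frac1N\int f\log f\le d\log(CY).
\end{equation}

In view of Lemma \ref{mono}, it remains to bound $\E_f\Nc$. Particles with $a_i>N^{-1/p}$ contribute at most $1$.

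\emph{Step 2: particles with $r_*<a_i\le r:=N^{-1/p}$.} Keep the Brenier map, and call $i$ \emph{tame} if $\tr D_i\mathsf T_i\le M$. The expected fraction of particles that are not tame is at most $CY/M$.

Suppose that $1$ and $2$ are tame. The corresponding $2d\times2d$ principal block of $D\mathsf T$ is at most $2M$, so the same block of $(D\mathsf T)^{-1}$ is at least $(2M)^{-1}$. For fixed $y_3,\dots,y_N$, the map $(y_1,y_2)\mapsto(x_1,x_2)$ given by $\mathsf T^{-1}$ is the gradient of a convex function, and it has bounded displacement. Its Jacobian, integrated over the preimage of a set, is at most the volume of that set. As $\underline y=\mathsf T(\ux)$ is uniform,
\[\P_f(1,2\text{ are tame and }|z_{12}|\le r)\le CM^{2d}r^d.\]
The tame particles with no tame neighbor within distance $r$ are $r$-separated. At most $C$ of them lie within $r$ of any given particle that is not tame. Choosing $M=N^{\beta_1}$, we obtain
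\[
\tfrac1N\E_f\#\{i:a_i\le r\}\le CNM^{2d}r^d+CY/M\le CN^{-\beta_1}Y .
\]
If $a_i>r_*$ then $n_i\le C_\eps N^{\kappa/s}$. So these particles contribute at most $C_\eps N^{\kappa/s-\beta_1}Y$.

\emph{Step 3: unstable particles with $a_i\le r_*$.} Fix $i$ and regard
\[V=\frac1N\sum_{j\ne i}g(z_{ij}),\qquad W=\frac1N\sum_{j\ne i}|z_{ij}|^{-s-2}\]
as functions of $x_i$. We have $|D^2V|\le CW$ and $|D^3V|+|\nabla W|\le CW/a_i$. Call $i$ \emph{unstable} if $\partial_{ee}V\le-\frac s4W$ for some $e$ in a fixed finite net of the unit sphere. Take the net so fine that otherwise $\partial_{ee}V\ge-\frac s2W$ for all unit vectors $e$.

For $e$ in the net, let $\chi=a_i^{1-\kappa/2}\zeta_1(a_i/r_*)\zeta_2(\partial_{ee}V/W)$. The smooth cutoff $\zeta_1$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The cutoff $\zeta_2$ equals $1$ on $(-\infty,-\frac s4]$ and $0$ on $[0,\infty)$. Testing \eqref{xi} with $\chi^2\partial_eV\,e$ gives
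\[
-\sigma\E_f[\chi^2\partial_{ee}V]=\E_f\big[\chi\partial_eV(\chi\,\xi_i\cdot e+2\sigma\partial_e\chi)-\chi^2(\partial_eV)^2\big]\le\tfrac14\E_f(\chi\,\xi_i\cdot e+2\sigma\partial_e\chi)^2 .
\]
Now $a_i^{2-\kappa}W\ge n_i$, and $|\nabla\chi|^2\le Ca_i^{-\kappa}\mathbf 1_{a_i\le2r_*}\le C\eps^sn_i$, with $C$ independent of $\eps$. Summing over $e$ and $i$, the unstable particles contribute at most $Cr_*^{2-\kappa}\Dc_N+C\eps^s\E_f\Nc$. We fix $\eps$ so that $C\eps^s\le\frac12$.

\emph{Step 4: the other particles with $a_i\le r_*$.} We have
\[\partial_{ee}V=s\Big(\frac{s+2}N\sum_{j\ne i}\frac{(e\cdot z_{ij})^2}{|z_{ij}|^{s+4}}-W\Big)+O(1),\qquad W\ge N^{2/s}.\]
Hence, for large $N$ and every unit vector $e$,
\[
\frac1N\sum_{j\ne i}\frac{|e\cdot z_{ij}|}{|z_{ij}|^{s+2}}\ge\frac{a_i}N\sum_{j\neq i}\frac{(e\cdot z_{ij})^2}{|z_{ij}|^{s+4}}\ge ca_iW\ge cN^{(1-\kappa)/s}n_i .
\]
In the plan from $\mu_N$ to Lebesgue measure, two independent targets $y,y'$ of $x_i$ have density at most $N$. So $\E|y-y'|\ge cN^{-1/d}$. Apply \eqref{four} with the first, second and fourth pairs based at $x_i$ and the third at $x_j$, and sum over $i$ and $j$. This shows that these particles contribute at most $CN^{1/d-(1-\kappa)/s}\E_f\Bc$.

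\emph{Conclusion.} By \eqref{kappa}, Steps 2--4 give $\E_f\Nc\le2+CN^{-\beta}(Y+\Dc_N)$ for some $\beta>0$. Lemma \ref{mono} then gives
\[\E_fH_q\le CY^{k/(k+1)}+CN^{-\beta}(Y+\Dc_N).\]
Absorbing $\E_fH_q$ proves the energy bound with $\vartheta=\frac k{2k+2}$. The entropy bound follows from \eqref{ent}, $U_N\le CNH_q$ and $\log Z_N\le CN$.
\end{proof}

\subsection{Bounds along trajectories}

From now on we label the initial points by a uniformly random permutation. This does not affect $\mu_N$.

\begin{proposition}\label{dynamic}
Let $R>0$ and let $N$ be large. Every event $A$ determined by $\mu_N$ with $\P(A)\ge e^{-RN}$ carries a probability measure $\Q\ll\P$, with symmetric time marginals $f^t$, such that
\[
\E_\Q\int_0^TH_q(\ux^t)\dd t\le C_R,\qquad\int_t^T\Dc_N(f^\tau)\dd\tau\le\frac{C_R}t\quad\text{for }t\ge\frac1N .
\]
In particular,
\begin{equation}\label{expH}
\P\Big(\int_0^TH_q(\ux^t)\dd t>C_R\Big)\le e^{-RN}.
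\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the initial layer.} The initial points are $4\rho_N$-separated, with $\rho_N=cN^{-2/s}$. Let $t_N=N^{-M}$ with $M$ a large constant. Let $G$ be the event that no particle moves by more than $\rho_N$ before time $t_N$. Until such a move occurs, $H_s\le C$, while $H_q$, $\nabla U_N$ and $\Delta U_N$ are bounded by a fixed power of $N$. For large $M$ it follows that $\P(G^c)\le e^{-N^2}$, and that $\int_0^{t_N}H_q\le1$ on $G$. On $G$, the Girsanov density with respect to free Brownian motion is
\[
\exp\Big(\frac{U_N(\ux^0)-U_N(\ux^{t_N})}{2\sigma}+\int_0^{t_N}\Big(\frac{\Delta U_N}2-\frac{|\nabla U_N|^2}{4\sigma}\Big)\dd t\Big)\le e^{CN},
\]
and $\pi_N(\ux^{t_N})\ge e^{-CN}$. So under $\tilde\P=\P(\cdot|G)$, the law of $\ux^{t_N}$ is at most $e^{CN\log N}\pi_N$.

Take $\Q=\P(\cdot|A\cap G)$ and $F(t)=\frac1N\Ent(f^t|\pi_N)$. With $R'=R+1$ we have $\Ent(\Q|\tilde\P)\le R'N$ and $F(t_N)\le C_R\log N$.

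\emph{Step 2: entropy and dissipation.} Let $t\ge t_N$. After time $t_N$, the process under $\tilde\P$ follows \eqref{sde}. By the chain rule for entropy, the entropy $\mathsf H$ of $\Q$ on $[t,T]$, relative to the stationary process, is at most $N(F(t)+R')$. We claim that
\begin{equation}\label{DV}
\sup_{t\le\tau\le T}F(\tau)\le F(t)+R',\qquad \int_t^T\Dc_N(f^\tau)\dd\tau\le4\sigma(F(t)+R').
\end{equation}
The first bound is monotonicity of entropy under taking marginals. The second is of Donsker--Varadhan type, and we recall its proof. Let $\mathsf S_\delta$ be the semigroup and $h^\tau=(f^\tau/\pi_N)^{1/2}$. On a grid $(\tau_j)$ of step $\delta$, let $\varrho_j$ be the density of $(\ux^{\tau_j},\ux^{\tau_{j+1}})$ under $\Q$ relative to its stationary law. The chain rule and convexity give $\mathsf H\ge\sum_j\E_\Q\log(\varrho_j/(h^{\tau_j})^2)$. By reversibility the same holds with $h^{\tau_{j+1}}$ in place of $h^{\tau_j}$. Average the two bounds, and use Jensen's inequality and the positivity of $\mathsf S_\delta$ on $L^2(\pi_N)$:
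\[
\mathsf H\ge-\sum_j\log\langle h^{\tau_j},\mathsf S_\delta h^{\tau_{j+1}}\rangle\ge\sum_j\frac{e_\delta(\tau_j)+e_\delta(\tau_{j+1})}2,\qquad e_\delta(\tau):=\langle h^\tau,(1-\mathsf S_\delta)h^\tau\rangle .
\]
Average over shifts of the grid. Since $e_\delta(\tau)/\delta\uparrow\frac N{4\sigma}\Dc_N(f^\tau)$ as $\delta\downarrow0$, this proves \eqref{DV}.

\emph{Step 3: removing the logarithm.} By \eqref{DV}, both $F$ and $\int_{t_N}^T\Dc_N$ are at most $C_R\log N$. Let $N^{-\beta/2}\le t\le T/2$. Averaging \eqref{LSI} over $[t,2t]$ and using \eqref{DV} gives
\[F(2t)\le C_R+C_R\big((1+F(t))/t\big)^\vartheta .\]
Put $\theta=\vartheta/(1-\vartheta)<1$, so that $\vartheta(1+\theta)=\theta$. For large $N$ we have $F(t)\le t^{-\theta}$ when $t_N\le t\le2N^{-\beta/2}$. Induction over dyadic intervals now gives $F(t)\le C_Rt^{-\theta}$ on $[t_N,T]$, and hence $\int_t^T\Dc_N\le C_Rt^{-\theta}$.

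By H\"older's inequality, $\int_t^{2t\wedge T}\Dc_N^\vartheta\le C_Rt^{1-\theta}$, which is summable over dyadic $t$. Integrating \eqref{LSI} proves the energy bound. Finally, \eqref{expH} follows by taking $A$ to be the event in question.
\end{proof}

\section{Regularity under finite dissipation}\label{s3}

\subsection{From weak to strong dissipation}

If $\Dc(\mu)<\infty$, then $\mu,E_\mu\in L^2$. Mollifying and using \eqref{cont}, we get $J_\mu=\xi_\mu\mu$ with $\xi_\mu:=\sigma\nabla\mu/\mu+E_\mu\in L^2(\mu)$. We need the converse.

\begin{proposition}\label{reg}
Let $\mu\in\Pc(\T^d)$ satisfy $\Ec_q(\mu)<\infty$ and $J_\mu=\xi\mu$ with $\xi\in L^2(\mu)$. Then $\Dc(\mu)=\int|\xi|^2\dd\mu$.
\end{proposition}

We first remove the part of $\mu$ where interaction can dominate diffusion at small scales. In this subsection constants may depend on the measure.

\begin{lemma}\label{cut}
Let $\mu$ be as in Proposition \ref{reg} and let $\eps>0$. There is a measure $0\le\nu\le\mu$ such that
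\[\nu(\T^d)\ge1-\eps,\qquad\|J_\nu-\xi\nu\|_{TV}\le\eps,\qquad\sup_x\nu(B(x,r))=o(r^s)\ \text{ as }r\to0.\]
\end{lemma}

\begin{proof}
Put $v(z,r)=r^{-s}\mu(B(z,r))$ and $V(z)=\int|x-z|^{-s}\dd\mu(x)$. Balls are open.

\emph{Step 1: a monotonicity formula.} Fix $z$ and translate it to $0$. View $\mu'=\mu|_{B(0,1/4)}$ as a measure on $\R^d\times\{0\}\subset\R^{d+1}$. Let $U=|X|^{-s}*\mu'$ on $\R^{d+1}$ and $\mathsf w=|X_{d+1}|^{s+1-d}$. By \cite{CS}, there is $c_0>0$ with
\[-\dv(\mathsf w\nabla U)=c_0\mu',\qquad\int\mathsf w|\nabla U|^2=c_0\Ec_s(\mu').\]
Let $\phi=\phi(|X|)$ be smooth and compactly supported, and let $\psi(x)=x\phi(|x|)$. Multiply the equation by $\phi\,X\cdot\nabla U$ and use $\dv(\mathsf w\phi X)=\mathsf w((s+2)\phi+|X|\phi')$. This gives
\[
\frac s2\iint\frac{(\psi(x)-\psi(y))\cdot(x-y)}{|x-y|^{s+2}}\dd\mu'\dd\mu'=\frac1{2c_0}\int\mathsf w\Big[(s\phi+|X|\phi')|\nabla U|^2-2|X|\phi'(\partial_{|X|}U)^2\Big].
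\]
The identity holds first for smooth $\mu'$, and then in general by mollification and the argument for \eqref{cont}. If $\phi$ is supported in $[0,\frac18]$, the left side differs from $-\frac12\iint K_\psi\dd\mu\dd\mu$ by at most $C\int|\psi|\dd\mu$.

Let $0<r<R\le\frac18$, and let $\phi$ approximate $((|X|\vee r)^{-s}-R^{-s})_+$. For this function $\phi'\le0$ and $s\phi+|X|\phi'=sr^{-s}\mathbf 1_{|X|<r}-sR^{-s}\mathbf 1_{|X|<R}$. Set $D(z,r)=\frac s{2c_0}r^{-s}\int_{|X|<r}\mathsf w|\nabla U|^2$. Testing $J_\mu=\xi\mu$ with $\psi$ yields
\begin{equation}\label{mon}
D(z,r)+\sigma(d-s)\int_{B(z,R)}\frac{\mathrm d\mu}{(|x-z|\vee r)^{s}}\le D(z,R)+\sigma d\,v(z,R)+\int_{B(z,R)}\frac{(|\xi|+C)\dd\mu}{(|x-z|\vee r)^{s-1}} .
\end{equation}
Also $D(z,\frac18)\le C$. Testing the equation for $U$ with a cutoff gives $v(z,r)^2\le CD(z,2r)$ for $r\le\frac1{16}$.

\emph{Step 2: good points.} Let $\Theta=(|\xi|+C)^2\mu$, $\ell=(s-\frac32)_+$ and $\lambda\ge1+\Theta(\T^d)$. Call $(z,\rho)$ \emph{$\lambda$-good} if $\Theta(B(z,r))\le\lambda r^\ell$ for all $r\ge\rho$. Let $G_\lambda$ be the closed set of $z$ for which this holds for every $\rho>0$. If $\ell=0$, then $G_\lambda=\T^d$.

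Let $(z,\rho)$ be $\lambda$-good and $v^*=\sup_{r\ge\rho}v(z,r)$. For $r\ge\rho$, the Cauchy--Schwarz inequality on dyadic annuli bounds the last term of \eqref{mon} by $C(\lambda v^*)^{1/2}R^{1/4}$. Taking $R=\frac18$ gives $(v^*)^2\le C+C(\lambda v^*)^{1/2}$. Hence
\begin{equation}\label{good}
v^*\le C\lambda^{1/3},\qquad\text{and}\qquad V\le C\lambda^{2/3}\ \text{ on }G_\lambda .
\end{equation}
For $x\notin G_\lambda$, let $r_\lambda(x)>0$ be the least $\rho$ such that $(x,\rho)$ is $\lambda$-good. Then $\Theta(B(x,r_\lambda(x)))=\lambda r_\lambda(x)^\ell$.

We claim that if $(z,r)$ is $\lambda$-good and $\lambda'\ge2^\ell\lambda$, then
\begin{equation}\label{carl}
r^{-s}\int_{B(z,r)}V\dd\mu\le C(\lambda')^{2/3}v(z,r)+C\lambda(\lambda/\lambda')^{1/d}.
\end{equation}
The first term bounds the integral over $G_{\lambda'}$, so we may assume $\ell>0$. Let $\lambda''\ge\lambda'$. Every $x\in B(z,r)\setminus G_{\lambda''}$ has $r_{\lambda''}(x)\le r$. By Vitali's lemma this set is covered by balls $B(x_i,5r_i)$, where $r_i=r_{\lambda''}(x_i)$ and the balls $B(x_i,r_i)\subset B(z,2r)$ are disjoint. So $\lambda''\sum r_i^\ell\le\lambda(2r)^\ell$. By \eqref{good},
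\[\mu(B(z,r)\setminus G_{\lambda''})\le C(\lambda'')^{1/3}\sum_i r_i^s\le C(\lambda'')^{1/3}(\lambda/\lambda'')^{s/\ell}r^s .\]
Multiply by $(\lambda'')^{2/3}$ and sum over $\lambda''=2^j\lambda'$. Since $s/\ell-1\ge1/d$, this proves \eqref{carl}.

\emph{Step 3: uniform decay on $G_\lambda$.} Let $z\in G_\lambda$ and $\tilde v(R)=R\int(|x-z|\vee R)^{-s-1}\dd\mu$. Then $v(z,2R)\le C\tilde v(R)$, and $\sum_j\tilde v(2^{-j})\le CV(z)\le C_\lambda$. So for each large $n$ there is $R\in[4^{-n},2^{-n}]$ with $\tilde v(R)\le C_\lambda/n$. Split $\mu'$ into its parts inside and outside $B(z,2R)$, and use \eqref{carl} with $\lambda'=n$:
\[
D(z,R)\le CR^{-s}\int_{B(z,2R)}V\dd\mu+C\tilde v(R)^2\le C_\lambda(n^{-1/3}+n^{-1/d}).
\]
Now \eqref{mon} shows that $\sup_{r<4^{-n}}v(z,r)\to0$ as $n\to\infty$, uniformly on $G_\lambda$. Hence every $\nu\le\mu|_{G_\lambda}$ has the required growth. If $\ell=0$ we take $\nu=\mu$.

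\emph{Step 4: slicing.} Let $\ell>0$ and let $\lambda$ be large. Cover $G_\lambda^c$ by balls $B(x_i,5r_i)$, where $r_i=r_\lambda(x_i)$ and the balls $B(x_i,r_i)$ are disjoint. Then $\lambda\sum r_i^\ell\le C$. By \eqref{good} and \eqref{carl},
\begin{equation}\label{cost}
\sum_ir_i^{-1}\int_{B(x_i,10r_i)}V\dd\mu\le C\lambda\sum_ir_i^{\ell+1/2}\le C\lambda^{-1/(2\ell)} .
\end{equation}
Let $\chi_i\geq0$ be a smooth cutoff that equals $1$ on $B(x_i,5r_i)$, is supported in $B(x_i,10r_i)$, and has $|\nabla\chi_i|\le C/r_i$. For $h=\sum_{i\le n}\chi_i$, define a measure on $\R$ by
\[
\mathfrak m(\mathrm d\tau)=\Big(\iint_{h(x)<\tau\le h(y)}|\nabla g(x-y)|\dd\mu\dd\mu\Big)\dd\tau+\sigma\,h_\#(|\nabla h|\mu)(\mathrm d\tau).
\]
Since $|x-y||\nabla g(x-y)|\le C|x-y|^{-s}$ and $V\ge c$, its mass $|\mathfrak m|$ is at most $C$ times \eqref{cost}. Choose $\tau\in(0,1)$ such that $\mu(h=\tau)=0$ and $\mathfrak m$ has derivative at most $2|\mathfrak m|$ at $\tau$.

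Test $J_\mu=\xi\mu$ with $\zeta(h)\psi$, where $\zeta$ decreases smoothly from $1$ to $0$ on $[\tau,\tau+\delta]$ and $|\zeta'|\le2/\delta$. Write $\zeta(h)=\int\mathbf 1_{h<\tau'}|\zeta'(\tau')|\dd\tau'$. For $A=\{h<\tau'\}$, the kernel $K_{\mathbf 1_A\psi}$ equals $K_\psi$ on $A\times A$, vanishes on $A^c\times A^c$, and is bounded by $\|\psi\|_\infty|\nabla g|$ elsewhere. Letting $\delta\to0$, we find that $w_n=\mathbf 1_{h<\tau}$ satisfies
\[\|J_{w_n\mu}-\xi w_n\mu\|_{TV}\le4|\mathfrak m|\le C\lambda^{-1/(2\ell)}.\]

Let $w$ be a weak-$*$ limit point of $(w_n)$ in $L^\infty(\mu)$, and put $\nu=w\mu$. The bound passes to the limit because $K_\psi\in L^1(\mu\otimes\mu)$. Moreover $w=0$ off $G_\lambda$, and $w=1$ off $\bigcup_iB(x_i,10r_i)$. By \eqref{cost}, the mass of this union tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{renorm}
Let $\nu\ne0$ be a finite positive measure such that $\Ec_q(\nu)<\infty$, $J_\nu$ is a finite measure, and $\sup_x\nu(B(x,r))=o(r^s)$. Then $\|P_tJ_\nu-J_{P_t\nu}\|_{L^1}\to0$ as $t\to0$.
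\end{lemma}

\begin{proof}
Write $\nu^t=P_t\nu$ and $E^t=E_{\nu^t}$. The function $e(t)=\int\nabla\nu^t\cdot E^t=\sum_j\Ec(\partial_j\nu^t)$ is nonincreasing. Since $\nu\in H^{(q-d)/2}$, we have $\Phi(t):=\int_0^te\le Ct^{\kappa/4}$. Differentiating $P_{t-\tau}(\nu^\tau E^\tau)$ in $\tau$ gives
\[P_tJ_\nu-J_{\nu^t}=2\sum_j\int_0^tP_{t-\tau}(\partial_j\nu^\tau\,\partial_jE^\tau)\dd\tau.\]
By \eqref{comm} and the monotonicity of $e$,
\begin{equation}\label{c1}
\|P_tJ_\nu-J_{\nu^t}\|_{L^1}\le C\int_0^t(t-\tau)^{-1/2}e(\tau)\dd\tau\le Ct^{-1/2}\Phi(t).
\end{equation}

Next, $J_{\nu^t}=\sigma LE^t+\nu^tE^t$. Test this with $E^t(|E^t|^2+\delta)^{-1/2}$. This is a monotone function of $E^t$, so the term with $L$ is nonnegative. Letting $\delta\to0$ gives $\|\nu^tE^t\|_{L^1}\le\|J_{\nu^t}\|_{L^1}$, and hence $\sigma\|\nabla\nu^t\|_{L^1}\le2\|J_{\nu^t}\|_{L^1}$. The growth assumption and the bound
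\begin{equation}\label{heatg}
|\nabla P_tg(x)|\le C(|x|\vee\sqrt t)^{-s-1}
\end{equation}
give $\|E^t\|_\infty=o(t^{-1/2})$. So for some nondecreasing $\omega$ with $\omega(0+)=0$,
\[\Phi'(t)\le\|\nabla\nu^t\|_{L^1}\|E^t\|_\infty\le\omega(t)\big(t^{-1/2}+t^{-1}\Phi(t)\big).\]
For small $t$ this gives $(t^{-\kappa/8}\Phi)'\le\omega(t)t^{-1/2-\kappa/8}$. Since $t^{-\kappa/8}\Phi(t)\to0$, integration gives $\Phi(t)=o(t^{1/2})$. Now use \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
The two lemmas and Jensen's inequality give smooth positive $\nu_n\rightharpoonup\mu$ such that, with $E_n=E_{\nu_n}$,
\[
\sigma LE_n+\nu_nE_n=\xi_n\nu_n+e_n,\qquad\int|\xi_n|^2\dd\nu_n\le\int|\xi|^2\dd\mu,\qquad\|e_n\|_{L^1}\to0 .
\]
As in the last proof, $\nabla\nu_n$ is bounded in $L^1$. Convolution with $g$ is compact on $L^1$, so $E_n=g*\nabla\nu_n\to E:=E_\mu$ in $L^1$. Test the equation with $\Pi_ME_n$, and use $(\Pi_Ma-\Pi_Ma')\cdot(a-a')\ge|\Pi_Ma-\Pi_Ma'|^2$:
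\[\sigma\int\Gamma(\Pi_ME_n)\le\frac14\int|\xi|^2\dd\mu+M\|e_n\|_{L^1}.\]
Let $n\to\infty$ and then $M\to\infty$. By Fatou's lemma $E\in H^\alpha$, so $\mu\in H^{1-\alpha}$.

Now $\mu E\in L^1$, and $\sigma LE+\mu E=\xi\mu$ holds with the ordinary product. Testing with $\Pi_ME\in H^\alpha\cap L^\infty$ gives $\int|\Pi_ME|^2\dd\mu\le\int|\xi|^2\dd\mu$. So $E\in L^2(\mu)$, and letting $M\to\infty$ in the tested equation gives $\sigma\int\Gamma(E)+\Rc(\mu)=\int\xi\cdot E\dd\mu$. Finally $\sigma\nabla\mu=(\xi-E)\mu$, and expanding $\int|\xi-E|^2\dd\mu$ gives the result.
\end{proof}

\subsection{Mollification of the field}

\begin{proposition}\label{moll}
Let $\mu\in\Pc(\T^d)\cap H^{1-\alpha}$ with $\Rc(\mu)<\infty$. Then
\[\sup_{r>0}\Rc(\mu_r)\le C(d,s)\,\Rc(\mu),\qquad\lim_{r\to0}\Rc(\mu_r)=\Rc(\mu).\]
\end{proposition}

\begin{proof}
We have $\Rc((1-c)\mu+c)=(1-c)^3\Rc(\mu)+c(1-c)^2\|E_\mu\|_{L^2}^2$. So we may assume $\mu\ge c>0$, provided the final constant does not depend on $c$.

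\emph{Step 1: the flow.} We construct $\nu\in C([0,\infty),L^2)\cap L^\infty([0,\infty),H^{1-\alpha})$, with $\nu\ge c/2$ and $\nu^0=\mu$, such that
\begin{equation}\label{flow}
\partial_\tau\nu=L(1/\nu),\qquad 2\int_0^\infty\!\!\int\frac{\Gamma(E_\nu)}\nu\dd x\dd\tau\le\Rc(\mu).
\end{equation}
Let $V_n^0=P_{1/n}(g*\mu)$. Define $L_n$ and $\Gamma_n$ with the kernel $\mathsf m\wedge M_n$, where $M_n\uparrow\infty$ is so large that $\|(L_n-L)V_n^0\|_\infty\le c/(2n)$. The operator $L_n$ is bounded, so
\[\partial_\tau V_n=1/\nu_n,\qquad\nu_n:=1+L_nV_n,\]
is an ordinary differential equation in $C^1(\T^d)$. We have $\partial_\tau\nu_n=L_n(1/\nu_n)$, so $\min\nu_n$ is nondecreasing and $\max\nu_n$ is nonincreasing. The field $E_n=\nabla V_n$ solves the linear equation $\partial_\tau Z=-\nu_n^{-2}L_nZ$. Hence $V_n$ is global. Every solution $Z$ of this linear equation satisfies
\[
\frac{\mathrm d}{\mathrm d\tau}\int|Z|^2\nu_n=\int\frac{L_n|Z|^2-2Z\cdot L_nZ}{\nu_n}=-2\int\frac{\Gamma_n(Z)}{\nu_n},\qquad
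\frac{\mathrm d}{\mathrm d\tau}\int\Gamma_n(Z)=-2\int\frac{|L_nZ|^2}{\nu_n^2}.
\]
Apply the first identity to the solution $Z$ with datum $P_{1/n}\Pi_ME_\mu$, and the second to $E_n-Z$. For each $\tau$ this gives
\[
\limsup_{n\to\infty}\Big(2\int_0^\tau\!\!\int\frac{\Gamma_n(E_n)}{\nu_n}\Big)^{1/2}\le\Rc(\mu)^{1/2}+\Big(\frac{4\tau}c\int\Gamma(E_\mu-\Pi_ME_\mu)\Big)^{1/2}.
\]
The last term vanishes as $M\to\infty$, by dominated convergence.

The symbol of $L_n$ is at most that of $L$, so $\|\nu_n\|_{\dot H^{1-\alpha}}^2\le C\int\Gamma_n(E_n)\le C\int\Gamma(E_\mu)$. Also $\partial_\tau\nu_n$ is bounded in $H^{-2}$. So a subsequence converges in $C_{\rm loc}([0,\infty),L^2)$ to a solution $\nu$ of the equation in \eqref{flow}. For each $\tau$, $E_n$ is bounded in $L^2$ and its Fourier coefficients converge to those of $E_\nu$. For fixed $j\le n$ we have $\Gamma_j\le\Gamma_n$. Weak lower semicontinuity for $\Gamma_j$, followed by $j\to\infty$, gives the inequality in \eqref{flow}.

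Finally,
\[\frac12\frac{\mathrm d}{\mathrm d\tau}\Ec(\nu)=-\int\frac{(\nu-1)^2}\nu\le-\|\nu-1\|_{L^1}^2.\]
Hence $\nu^\tau\to1$ in $L^1$ along a sequence $\tau\to\infty$.

\emph{Step 2: the mollified functional along the flow.} Let $\rho=1+LV$ be smooth and let $E=\nabla V$. The derivative of $\Rc(\rho)$ when $V$ varies in the direction $h$ is
\[\int2\rho E\cdot\nabla h+hL|E|^2=-2\int h\big(\Gamma(E)+\rho\dv E\big).\]
Apply this to $\rho=\nu_r$ and $h=(1/\nu)_r$, and write $E=E_\nu$ from now on. Since $\int\dv E_r=0$ and $\Rc(1)=0$,
\begin{equation}\label{repr}
\Rc(\mu_r)=2\int_0^\infty\!\!\int\frac{Q_r}\nu\dd x\dd\tau,\quad Q_r(x):=\int\eta_r(x-y)\Big[\Gamma(E_r)(y)+(\nu_r(y)-\nu(x))\dv E_r(y)\Big]\dd y .
\end{equation}
The time integral is a limit along the sequence above. The next step shows that it converges absolutely.

\emph{Step 3: $|Q_r|\le C\,\Gamma(E)$ almost everywhere.} Fix a Lebesgue point $x$ of $\nu$ with $G:=\Gamma(E)(x)<\infty$. Put $F=E-E(x)$ and $\omega=(1+|y-x|/r)^{d+2}$, working with periodic functions on $\R^d$. Suppose a kernel satisfies $|h(z)|\le Cr^{2\alpha}(r+|z|)^{-d-2\alpha}$. By the Cauchy--Schwarz inequality and the definition of $\Gamma$,
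\begin{equation}\label{ker}
|h*F(y)|^2\le C\,|h|*|F|^2(y)\le Cr^{2\alpha}G\omega .
\end{equation}
This applies to $\eta_r$, $r\nabla\eta_r$, $r^{2\alpha}L\eta_r$ and $r^{2\alpha+1}\nabla L\eta_r$. Since $\nabla\nu_r=LE_r$ and $\partial_r\nu_r=2r\dv LE_r$, we get
\[
|F_r(y)|+r|\nabla E_r(y)|\le Cr^{\alpha}\sqrt{G\omega},\qquad|\nabla\nu_r(y)|+|\partial_r\nu_r(y)|\le Cr^{-\alpha}\sqrt{G\omega}.
\]
Integrate the second bound in $r$ at the point $x$, which is possible because $\alpha<1$. Then integrate along the segment from $x$ to $y$. This gives $|\nu_r(y)-\nu(x)|\le Cr^{1-\alpha}\omega\sqrt G$.

In $\Gamma(E_r)(y)$, increments shorter than $r$ are controlled by the bound on $\nabla E_r$. Longer ones are controlled by $|F_r|^2\le\eta_r*|F|^2$ and \eqref{ker}. So $\Gamma(E_r)(y)\le CG\omega$. The bracket in \eqref{repr} is thus at most $CG\omega^2$ in absolute value, and $\int\eta_r(x-y)\omega^2\dd y\le C$.

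\emph{Conclusion.} Step 3, \eqref{flow} and \eqref{repr} give $\Rc(\mu_r)\le C\Rc(\mu)$. For each $\tau$ we have $Q_r\to\Gamma(E)$ in $L^1$ as $r\to0$. Indeed, $E_r\to E$ in $H^\alpha$, $\|\dv E_r\|_{L^2}=o(r^{\alpha-1})$, and
\[\iint\eta_r(x-y)|\nu_r(y)-\nu(x)|^2\dd y\dd x\le Cr^{2-2\alpha}\|\nu\|^2_{\dot H^{1-\alpha}}.\]
Since $1/\nu$ is bounded, dominated convergence in $\tau$ gives $\lim_{r\to0}\Rc(\mu_r)\le\Rc(\mu)$. Fatou's lemma gives the reverse inequality.
\end{proof}

\subsection{Trajectories of finite action}

\begin{lemma}\label{chain}
Let $\mu\in\Cs^T$ solve \eqref{pde} with $b\in L^2(\mathrm d\mu^t\dd t)$, and suppose $\int_{t_0}^T\Dc(\mu^t)\dd t<\infty$. On $[t_0,T]$, $\mu_r$ solves \eqref{pde} with the drift
\[b_{[r]}=\frac{((b-E_\mu)\mu)_r}{\mu_r}+E_{\mu_r}\in L^2_tC^1_x .\]
As $r\to0$, $\sqrt{\mu_r}\,(E_{\mu_r},\xi_{\mu_r},b_{[r]})\to\sqrt\mu\,(E_\mu,\xi_\mu,b)$ in $L^2([t_0,T]\times\T^d)$. Moreover, $\Fc(\mu^t)$ is finite for all $t\in[t_0,T]$, and
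\begin{equation}\label{cr}
\Fc(\mu^T)-\Fc(\mu^t)=\int_t^T\!\!\int\xi_\mu\cdot(b-\xi_\mu)\dd\mu^\tau\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $\mu_r$ is immediate, and $b_{[r]}$ is regular because $\mu_r\ge c_r>0$. Fix a time with $\Dc(\mu^t)<\infty$. For $v\in L^2(\mu)$, the function $(v\mu)_r/\sqrt{\mu_r}$ has $L^2$ norm at most $\|v\|_{L^2(\mu)}$. It converges to $\sqrt\mu\,v$ almost everywhere on $\{\mu>0\}$. Hence
\begin{equation}\label{L2}
(v\mu)_r/\sqrt{\mu_r}\to\sqrt\mu\,v\quad\text{in }L^2 .
\end{equation}
Likewise, $\sqrt{\mu_r}E_{\mu_r}\to\sqrt\mu E_\mu$ almost everywhere, and the norms converge by Proposition \ref{moll}. That proposition also provides domination in time. This proves the three limits.

Identity \eqref{cr} holds for $\mu_r$ and $b_{[r]}$ by differentiation. For every $t$, $\Fc(\mu_r^t)\to\Fc(\mu^t)$ by convexity and lower semicontinuity. Since $\Fc(\mu^t)<\infty$ for almost every $t$, the last two claims follow.
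\end{proof}

The next lemma is the reason that well-prepared data are not needed.

\begin{lemma}\label{zero}
If the assumptions of Lemma \ref{chain} hold for every $t_0>0$ and $\mu^0=\gamma\in L^\infty$, then $\int_0^T\Dc(\mu^t)\dd t<\infty$.
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth positive probability density, and let $\mathsf T=\mathrm{id}+u$ be the Brenier map from $\rho$ to $\gamma$. Then
\[\int u\cdot\nabla\rho\le-\int\rho\,(\tr D\mathsf T-d)\le-\int\rho\log\det D\mathsf T\le C-\int\rho\log\rho.\]
By symmetrization and Lemma \ref{mono}, $\int u\cdot E_\rho\dd\rho\le-\frac s2\Bc+C\Ec_s(\rho)\le C-\frac12\Ec(\rho)$. Together these give $\int u\cdot\xi_\rho\dd\rho\le C-\Fc(\rho)$.

The curve $\mu_r$ has velocity $b_{[r]}-\xi_{\mu_r}$. So for almost every $t$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}W_2^2(\mu_r^t,\gamma)+\Fc(\mu^t_r)\le C+W_2(\mu_r^t,\gamma)\|b^t_{[r]}\|_{L^2(\mu_r^t)} .
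\]
Integrate from $t_0$ to $t$. Let $r\to0$ and then $t_0\to0$:
\[\frac12W_2^2(\mu^t,\gamma)+\int_0^t\Fc(\mu^\tau)\dd\tau\le Ct+\sqrt t\,\|b\|_{L^2(\mathrm d\mu\dd t)}\sup_{\tau\le t}W_2(\mu^\tau,\gamma).\]
Hence $W_2^2(\mu^t,\gamma)=O(t)$ and $\int_0^t\Fc=O(t)$. So $\Fc(\mu^{t_n})$ is bounded along some sequence $t_n\to0$. By \eqref{cr}, $\int_{t_n}^T\Dc\le2\Fc(\mu^{t_n})+\|b\|^2_{L^2(\mathrm d\mu\dd t)}$.
\end{proof}

\section{Upper bounds}\label{s4}

Let $B_\eps(\mu)$ denote balls in $\Cs^T$, and define
\[
I^+(\mu)=-\lim_{\eps\to0}\limsup_{N\to\infty}\tfrac1N\log\P(\mu_N\in B_\eps(\mu)).
\]
Define $I^-\ge I^+$ in the same way with $\liminf$. Both functions are lower semicontinuous.

\begin{proposition}\label{upper}
The trajectories $\mu_N$ are exponentially tight in $\Cs^T$, and $I^+\ge I_\gamma$.
\end{proposition}

\begin{proof}
For smooth $\phi$, It\^o's formula gives
\begin{equation}\label{ito}
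\mathrm d\langle\mu_N^t,\phi^t\rangle=\big(\langle\mu_N^t,\partial_t\phi^t\rangle-\langle J_{\mu_N^t},\nabla\phi^t\rangle\big)\dd t+\mathrm dM^t,\qquad \mathrm d\langle M\rangle^t=\frac{2\sigma}N\langle\mu_N^t,|\nabla\phi^t|^2\rangle\dd t .
\end{equation}
The drift is bounded by $C_\phi H_q^{s/q}$. On the event $\{\int_0^TH_q\le C_R\}$, its primitive lies in a fixed compact subset of $C([0,T])$. The martingale is a Brownian motion run at speed at most $C_\phi/N$, so it is exponentially tight. Now use \eqref{expH} and a union bound over a countable dense family of test functions. This gives exponential tightness, as in \cite[Lemma 5.6]{DG}.

Suppose that $I^+(\mu)<R<\infty$. Then $\mu^0=\gamma$. Along a subsequence there are $\eps_N\to0$ with $\P(\mu_N\in B_{\eps_N}(\mu))\ge e^{-RN}$. Apply Proposition \ref{dynamic} to these events, and call the marginals $f_N^t$. By lower semicontinuity, $\int_0^T\Ec_q(\mu^t)\dd t<\infty$.

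Let $\mathsf d(t)=\liminf_N\Dc_N(f_N^t)$. By Fatou's lemma it is integrable on $[t_0,T]$ for every $t_0>0$. If $\mathsf d(t)<\infty$, then \eqref{LSI} bounds $\E_{f_N^t}H_q$ along a subsequence realizing the lower limit. The argument for \eqref{cont} lets us pass to the limit in \eqref{dual}:
\[\langle J_{\mu^t},\psi\rangle\le\mathsf d(t)^{1/2}\|\psi\|_{L^2(\mu^t)}\quad\text{for all smooth }\psi.\]
So $J_{\mu^t}=\xi\mu^t$ with $\int|\xi|^2\dd\mu^t\le\mathsf d(t)$. By Proposition \ref{reg}, $\Dc(\mu^t)\le\mathsf d(t)$.

Next, \eqref{ito} gives $S(\mu_N,\phi)=M^T-\frac N2\langle M\rangle^T$, so $\E e^{NS(\mu_N,\phi)}=1$. By \eqref{cont}, $S(\mu_N,\phi)\to S(\mu,\phi)$ whenever $\mu_N\to\mu$ with $\int_0^TH_q$ bounded. Chebyshev's inequality and \eqref{expH} give $I^+(\mu)\ge S(\mu,\phi)\wedge R$. Hence $\sup_\phi S(\mu,\phi)\le I^+(\mu)$. In particular, $\mu$ solves \eqref{pde} with a square integrable drift. By Lemma \ref{zero}, $\int_0^T\Dc(\mu^t)\dd t<\infty$, so $I_\gamma(\mu)\le I^+(\mu)$.
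\end{proof}

\section{Mean-field limit}\label{s5}

Call $(\nu,b)$ a \emph{regular pair} if $\nu\in\Cs^T$ solves \eqref{pde} with drift $b$, $\nu^0=\gamma$, and
\[\nu\in L^\infty_{t,x}\cap L^2_tH^{1-\alpha}_x,\qquad b,E_\nu\in L^2_tC_x,\qquad E_\nu-b\in L^1_tC^1_x .\]

\begin{lemma}\label{unique}
Let $(\nu,b)$ be a regular pair. If $I_\gamma(\mu)<\infty$ and $\mu$ solves \eqref{pde} with the same drift $b$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
With $\rho=\mu-\nu$ and $w=E_\nu-b$, we have $\partial_t\rho=\sigma\Delta\rho+\dv(\mu E_\rho+\rho w)$. Therefore
\[\tfrac12\Ec(\rho_r^t)\le-\int_0^t\!\!\int E_{\rho_r}\cdot\big(\mu(E_\rho+w)-\nu w\big)_r .\]
As $r\to0$, the term with $\mu$ converges by Lemma \ref{chain} and \eqref{L2}. The other term converges because $E_\rho$ and $\nu w$ are in $L^2_{t,x}$. Dropping $-\iint|E_\rho|^2\dd\mu$ and using \eqref{comm}, we get
\[\Ec(\rho^t)\le C\int_0^t\|\nabla w^\tau\|_\infty\Ec(\rho^\tau)\dd\tau.\]
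By \eqref{cr}, $\Ec(\rho^t)$ is bounded, so Gr\"onwall's lemma applies.
\end{proof}

For a regular pair, define $\P_b$ by
\[
\frac{\mathrm d\P_b}{\mathrm d\P}=\exp\Big(\frac1{\sqrt{2\sigma}}\sum_i\int_0^Tb^t(x_i^t)\cdot\mathrm dw_i^t-\frac1{4\sigma}\sum_i\int_0^T|b^t(x_i^t)|^2\dd t\Big).
\]
By Girsanov's theorem, the particles have the additional drift $b$ under $\P_b$.

\begin{proposition}\label{lln}
If $(\nu,b)$ is a regular pair, then $\mu_N\to\nu$ in $\P_b$-probability.
\end{proposition}

\begin{proof}
The density has second moment at most $e^{C_bN}$, so $\P_b(A)\le e^{C_bN}\P(A)^{1/2}$ for every event $A$. By \eqref{expH} and Proposition \ref{upper}, there are a compact set $\mathscr K$ and a constant $M$ such that $A_N=\{\mu_N\in\mathscr K,\ \int_0^TH_q\le M\}$ satisfies $\P_b(A_N)\to1$. By compactness, it suffices to find for each $\mu\ne\nu$ a ball $B$ around $\mu$ with $\P_b(A_N\cap\{\mu_N\in B\})\to0$.

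If $I_\gamma(\mu)=\infty$, Proposition \ref{upper} provides such a ball. Otherwise, by Lemma \ref{unique}, $\mu$ violates the weak form of \eqref{pde} for some test function. By \eqref{cont}, if $B$ is small and $N$ is large, then $\mu_N$ violates it by a fixed amount on $A_N\cap\{\mu_N\in B\}$. Under $\P_b$ this defect is a martingale with variance $O(1/N)$, so the probability tends to $0$.
\end{proof}

\section{Lower bounds}\label{s6}

\begin{proposition}\label{lower}
We have $I^-\le I_\gamma$.
\end{proposition}

\begin{proof}
Let $(\nu,b)$ be a regular pair. Under $\P_b$, $\frac1N\log\frac{\mathrm d\P_b}{\mathrm d\P}$ is the sum of $\frac1{4\sigma}\int_0^T\langle\mu_N^t,|b^t|^2\rangle\dd t$ and a martingale with variance $O(1/N)$. By Proposition \ref{lln}, it converges in probability to $\mathsf a=\frac1{4\sigma}\int_0^T\!\int|b^t|^2\dd\nu^t\dd t$. So for all $\eps,\delta>0$,
\[
\P(\mu_N\in B_\eps(\nu))\ge e^{-N(\mathsf a+\delta)}\,\P_b\Big(\mu_N\in B_\eps(\nu),\ \tfrac1N\log\tfrac{\mathrm d\P_b}{\mathrm d\P}\le\mathsf a+\delta\Big),
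\]
and the last probability tends to $1$. Thus $I^-(\nu)\le\mathsf a$.

Now let $I_\gamma(\mu)<\infty$, with optimal drift $b$. We use the approximation of \cite{HC}. With $r^2=\sigma\eps$, set
\[
(\nu_\eps^t,b_\eps^t)=\begin{cases}(P_{\sigma t}\gamma,\ E_{P_{\sigma t}\gamma})&0\le t\le\eps,\\(\mu_r^{t-\eps},\ b_{[r]}^{t-\eps})&\eps<t\le T.\end{cases}
\]
By \eqref{heatg}, $\|E_{P_t\gamma}\|_\infty\le Ct^{(\alpha-1)/2}$, which is square integrable at $0$. Together with Lemma \ref{chain}, this shows that $(\nu_\eps,b_\eps)$ is a regular pair, and that
\[\lim_{\eps\to0}\frac1{4\sigma}\int_0^T\!\!\int|b_\eps^t|^2\dd\nu_\eps^t\dd t=\frac1{4\sigma}\int_0^T\!\!\int|b^t|^2\dd\mu^t\dd t=I_\gamma(\mu).\]
Since $\nu_\eps\to\mu$ in $\Cs^T$ and $I^-$ is lower semicontinuous, $I^-(\mu)\le I_\gamma(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{upper} and \ref{lower} give $I^+=I^-=I_\gamma$. So a weak LDP holds with the lower semicontinuous rate function $I_\gamma$. Exponential tightness upgrades it to a full LDP and makes the sublevel sets compact \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

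To prove \eqref{EDP}, let $b$ be any square integrable drift for $\mu$, and put $v=b-\xi_\mu$. By \eqref{cr} and Proposition \ref{reg},
\[\int_0^T\!\!\int|b|^2\dd\mu^t\dd t=\int_0^T\!\!\int|v|^2\dd\mu^t\dd t+\int_0^T\Dc(\mu^t)\dd t+2\big(\Fc(\mu^T)-\Fc(\gamma)\big).\]
As $b$ varies, $v$ runs over all square integrable solutions of $\partial_t\mu+\dv(v\mu)=0$. Their least kinetic energy is $\int_0^T|\dot\mu^t|^2\dd t$ \cite[Theorem 8.3.1]{AGS}. Minimizing gives \eqref{EDP}.
\end{proof}

{\small
\begin{thebibliography}{HHMT}
\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2008.
\bibitem[BCLR]{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent, G. Raoul. Dimensionality of local minimizers of the interaction energy. \emph{Arch. Ration. Mech. Anal.}, 2013.
\bibitem[BJW]{BJW} D. Bresch, P.-E. Jabin, Z. Wang. Modulated free energy and mean field limit. \emph{S\'em. Laurent Schwartz}, 2020.
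\bibitem[CDG]{CDG} T. Cabanal-Duvillard, A. Guionnet. Large deviations upper bounds for the laws of matrix-valued processes and non-commutative entropies. \emph{Ann. Probab.}, 2001.
\bibitem[CS]{CS} L. Caffarelli, L. Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations}, 2007.
\bibitem[CG]{CG} C. Chen, H. Ge. Sample-path large deviation principle for a 2-D stochastic interacting vortex dynamics with singular kernel. arXiv preprint, 2022.
\bibitem[CRS]{CRS} A. Chodron de Courcel, M. Rosenzweig, S. Serfaty. Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows. \emph{Ann. Inst. H. Poincar\'e C}, 2025.
\bibitem[CE]{CE} D. Cordero-Erausquin. Sur le transport de mesures p\'eriodiques. \emph{C. R. Acad. Sci. Paris}, 1999.
\bibitem[CNV]{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani. A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities. \emph{Adv. Math.}, 2004.
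\bibitem[DG]{DG} D. Dawson, J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics}, 1987.
\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni. \emph{Large deviations techniques and applications}. Springer, 1998.
\bibitem[Due]{Due} M. Duerinckx. Mean-field limits for some Riesz interaction gradient flows. \emph{SIAM J. Math. Anal.}, 2016.
\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov, A. Volberg. The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$. \emph{J. Anal. Math.}, 2014.
\bibitem[Fon]{Fon} J. Fontbona. Uniqueness for a weak nonlinear evolution equation and large deviations for diffusing particles with electrostatic repulsion. \emph{Stochastic Process. Appl.}, 2004.
\bibitem[GZ]{GZ} A. Guionnet, O. Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.}, 2002; addendum, 2004.
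\bibitem[GPV]{GPV} M. Z. Guo, G. Papanicolaou, S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.}, 1988.
\bibitem[HC]{HC} E. Hess-Childs. Large deviation principles for singular Riesz-type diffusive flows. arXiv preprint, December 2023.
\bibitem[HHMT]{HHMT} J. Hoeksema, T. Holding, M. Maurelli, O. Tse. Large deviations for singularly interacting diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.}, 2024.
\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera, X. Tolsa. The Riesz transform of codimension smaller than one and the Wolff energy. \emph{Mem. Amer. Math. Soc.}, 2020.
\bibitem[Ji]{Ji} X. Ji. Large deviations for the two-dimensional Dean--Kawasaki equation with Coulomb interactions. arXiv:2609.23730.
\bibitem[KO]{KO} C. Kipnis, S. Olla. Large deviations from the hydrodynamical limit for a system of independent Brownian particles. \emph{Stochastics Stochastics Rep.}, 1990.
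\bibitem[LL]{LL} L. Li, J.-G. Liu. On the propagation of chaos for three-dimensional Coulomb Brownian particles. arXiv:2611.04495.
\bibitem[Serf]{Ser} S. Serfaty. Mean field limit for Coulomb-type flows. \emph{Duke Math. J.}, 2020.
\bibitem[Serr]{Serre} D. Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e C}, 2018.
\bibitem[Sim]{Sim} L. Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.
\bibitem[Vil]{Vil} C. Villani. \emph{Topics in optimal transportation}. Amer. Math. Soc., 2003.
\end{thebibliography}
}
\end{document}
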